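\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\rcost}{rcost}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Low-Subsidy Pareto-Optimal Allocation\\of Chores via a Single Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible chores are to be divided among $n$ weighted agents with additive
disutilities, and an agent whose burden exceeds her proportional share is paid
the difference as a \emph{subsidy}. Garg, Sharma, and Wu (2025) proved that if no
chore has disutility above 1, then a fractionally Pareto-optimal allocation with
total subsidy at most $n/3-1/6$ can be found in polynomial time. Their proof
computes an acyclic market equilibrium, reduces to identical disutilities, and
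splits a forest into three types of trees, which are rounded case by case.

We give a short, self-contained proof that needs none of these steps. It solves
one linear program and rounds the solution with one bipartite matching, whose cost
is bounded by a telescoping sum. The proof also lowers the bound to $n/4$.
\end{abstract}

\section{Introduction}

Suppose a set $M$ of $m$ indivisible chores must be shared by $n$ agents.
Agent $i$ has an additive disutility function $d_i$, with $d_i(c)\le 1$ for each
chore $c$, and a weight $w_i$, which is the fraction of the work that she owes.
An allocation $A$ is \emph{proportional} (PROP) if no agent's burden $d_i(A_i)$
exceeds her share $w_id_i(M)$. This can be impossible even with one chore.
Wu, Zhang, and Zhou \cite{WZZ} proposed paying each overburdened agent her excess,
and asked how large the total of these \emph{subsidies} needs to be.
They observed that it can reach
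\[ \tau(n) := \lfloor n^2/4\rfloor/n, \]
which is $n/4$ for even $n$ and $n/4-1/(4n)$ for odd $n$.

\begin{example}
\label{ex:lower}
Take equal weights and $q=\lfloor n/2\rfloor$ chores, each of disutility 1 to
everyone. At most $q$ agents do any work. Together they bear a burden of $q$,
while their shares add up to at most $q^2/n$. So the total subsidy is at least
$q-q^2/n=\tau(n)$.
\end{example}

For arbitrary weights, a subsidy of $(n-1)/2$ was shown to suffice in \cite{WZZ},
and Wu and Zhou \cite{WZ} lowered this to $n/3-1/6$. One would also like the
allocation to be \emph{Pareto-optimal}, so that no reassignment helps one agent
without hurting another. The main theorem of Garg, Sharma, and Wu
\cite[Theorem 5]{GSW25} says that both goals can be met: an allocation that is
fractionally Pareto-optimal (fPO) and needs a subsidy of at most $n/3-1/6$ can be
computed in polynomial time.

\subsection{Our Contribution}

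We give a simpler proof of this theorem, with the better bound $n/4$.
As in earlier work, there are two phases.
\begin{enumerate}
\item \textbf{Fractional allocation}: Minimize the total disutility over
    proportional fractional allocations. This linear program is the one used in
    \cite{GSW25}. A direct perturbation shows that every rounding of its solution
    is fPO.
\item \textbf{Rounding}: Sort each agent's fractional bundle and cut it into
    \emph{slots} of unit size, following Shmoys and Tardos \cite{ST}. Then match
    the chores to the slots, where putting a chore in a slot costs the amount by
    which its disutility exceeds the slot's fractional load.
\end{enumerate}
The new ingredient is this choice of costs. The cost of a matching is an upper bound
on the subsidy, and the fractional allocation, viewed as a fractional matching,
costs at most $1/4$ per agent.

Our rounding applies to every fractional allocation, whatever its support and
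however much the agents disagree. This removes the need for market payments, an
acyclic consumption graph, and the reduction to identical disutilities in
\cite{GSW25}. The tree decomposition, the case analysis of the resulting trees, and
the results that \cite{GSW25} imports from \cite{WZ} also disappear. The only fact
that the proof takes on trust is that linear programs can be solved in polynomial
time.

\subsection{Related Work}

\paragraph{Tight Subsidy Bounds.}
For equal weights, the bounds $n/4$ \cite{WZZ} and $\tau(n)$ \cite{WXZ} were known.
Recently, Garg, Sharma, and Wu \cite{GSW26} used the KKM fixed-point theorem to show
that $\tau(n)$ suffices for arbitrary weights, even for a mix of goods and chores.
Their algorithm is polynomial when $n$ is fixed, and they establish fPO for
``canonical'' instances, which are obtained by perturbing the input. Their result
therefore does not contain the theorem of \cite{GSW25}. We know of no earlier
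algorithm that attains $n/4$ for arbitrary weights in time polynomial in both $n$
and $m$.

\paragraph{Rounding with Slots.}
Sorted slots, and the idea of telescoping over them, were introduced by Shmoys and
Tardos \cite{ST} to bound the load of a machine. Budish, Che, Kojima, and Milgrom
\cite{BCKM} prove a closely related \emph{utility guarantee}: a fractional
allocation can be implemented by a lottery in which each agent's utility varies by
at most the value of one item. This guarantee suggested our argument, since together
with \cref{lem:quarter} it gives the existence part of \cref{thm:round}.
Li \cite{Li} uses the same property of slots in truthful scheduling.
In fair division, similar matchings have been used for weighted proportionality up
to one item \cite{PN} and for weighted Nash welfare \cite{FL}.

\paragraph{Efficiency of Roundings.}
It is well known that rounding an fPO allocation preserves fPO. Aziz, Moulin, and
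Sandomirskiy \cite{AMS} used this to combine efficiency with proportionality up to
one item.

\section{Preliminaries}

We write $[t]:=\{1,\ldots,t\}$ and $(t)^+:=\max(t,0)$. All input numbers are
rational.

\subsection{Instances and Allocations}

An instance has agents $[n]$, chores $[m]$, positive weights $w_i$ that sum to 1,
and disutilities $d_i(c)\ge 0$. It is \emph{bounded} if no $d_i(c)$ exceeds 1.
For $B\subseteq[m]$, let $d_i(B):=\sum_{c\in B}d_i(c)$.

A \emph{fractional allocation} is a non-negative $n\times m$ matrix $x$ whose
columns sum to 1. It gives agent $i$ the disutility
$d_i(x_i):=\sum_c x_{i,c}d_i(c)$. An \emph{integral} allocation is one with entries
in $\{0,1\}$, and we identify it with its tuple of bundles $A=(A_1,\ldots,A_n)$.
We call $A$ a \emph{rounding} of $x$ if $x_{i,c}>0$ whenever $c\in A_i$.

\subsection{Fairness, Subsidy, and Efficiency}

A fractional allocation $x$ is \emph{proportional} if $d_i(x_i)\le w_id_i([m])$ for
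every $i$. The \emph{PROP-subsidy} of an integral allocation $A$ is
$\sum_i(d_i(A_i)-w_id_i([m]))^+$. As in \cite{GSW25}, we measure a rounding $A$ of
$x$ by
\[ \rcost(A\mid x):=\sum_{i=1}^n\bigl(d_i(A_i)-d_i(x_i)\bigr)^+. \]
An allocation $y'$ \emph{Pareto-dominates} $y$ if $d_i(y'_i)\le d_i(y_i)$ for every
$i$, with strict inequality for some $i$. We say that $y$ is \emph{fPO} if no
fractional allocation Pareto-dominates it.

\subsection{Fractional Matchings}

Consider a bipartite graph between a set of \emph{slots} and the set of chores, with
a cost $\kappa_e$ on each edge $e$. A \emph{fractional matching} gives each edge a
value $z_e\ge 0$, so that the values sum to exactly 1 at each chore and to at most 1
at each slot. Its cost is $\sum_e z_e\kappa_e$. We include the usual proof of the
following textbook fact (see \cite[Chapter 18]{Sch}).

\begin{theorem}[Integrality of Bipartite Matching]
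\label{thm:matching}
Given a fractional matching $z$, we can find in polynomial time a matching that
covers every chore and costs no more than $z$.
\end{theorem}
\begin{proof}
While some edges have $0<z_e<1$, take a cycle of such edges or, if there is none,
a maximal path of them. An end of this path meets only one such edge, so it is a slot
whose other edges have value 0. Alternately add and subtract $\delta$ along the cycle
or path, in a direction that does not increase the cost, and raise $\delta$ until
some value reaches 0 or 1. The result is a fractional matching with fewer
non-integral edges, and any common denominator of the values is preserved.
\end{proof}

\section{Technical Overview}

Each phase of the algorithm is summarized by one theorem. The first, proved in
\cref{sec:frac}, takes care of efficiency.

\begin{theorem}
\label{thm:frac}
For any instance, we can find in polynomial time a proportional fractional
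allocation all of whose roundings are fPO.
\end{theorem}

The second, proved in \cref{sec:round}, takes care of the subsidy.

\begin{theorem}
\label{thm:round}
Given any fractional allocation $x$ for a bounded instance, we can find in
polynomial time a rounding $A$ of $x$ with $\rcost(A\mid x)\le n/4$.
\end{theorem}

The obstacle here is that $\rcost(A\mid x)$ is not linear in $A$. It would be linear
if each agent received at most one chore, and cutting the agents into slots puts us
in that situation.

Together, the two theorems give the main result.

\begin{theorem}
\label{thm:main}
For any bounded instance, we can find in polynomial time an integral fPO allocation
whose PROP-subsidy is at most $\min(n/4,\;n/3-1/6)$.
\end{theorem}
\begin{proof}
Take $x$ from \cref{thm:frac} and round it to $A$ using \cref{thm:round}.
Then $A$ is fPO. Since $d_i(x_i)\le w_id_i([m])$ for every $i$, the PROP-subsidy of
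$A$ is at most $\rcost(A\mid x)\le n/4$. For $n\ge 2$ we have $n/4\le n/3-1/6$,
and for $n=1$ the subsidy is 0.
\end{proof}

\section{A Proportional Allocation with Efficient Roundings}
\label{sec:frac}

\begin{proof}[Proof of \cref{thm:frac}]
Let $x$ minimize $\sum_i d_i(x_i)$ over all proportional fractional allocations.
This is a bounded linear program, and $x_{i,c}=w_i$ is a feasible point, so an
optimal $x$ can be found in polynomial time.

Suppose a rounding $y$ of $x$ is Pareto-dominated by a fractional allocation $y'$.
Let $\varepsilon$ be the smallest positive entry of $x$, so that
$x\ge\varepsilon y$ entrywise. Then $x':=x+\varepsilon(y'-y)$ is a fractional
allocation, and it Pareto-dominates $x$. Hence $x'$ is proportional and has smaller
total disutility than $x$, a contradiction.
\end{proof}

\section{Rounding by Matching}
\label{sec:round}

We now prove \cref{thm:round}. We turn $x$ into a fractional matching $z$, show that
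cheap matchings give cheap roundings, and bound the cost of $z$.

\subsection{Constructing the Slots}

For each agent $i$, sort the chores in non-increasing order of $d_i(c)$. In this
order, starting at 0, lay down consecutive intervals $I_{i,c}$ of length $x_{i,c}$,
each closed on the left and open on the right. They all fit in $[0,m)$.
Define $f_i:[0,m]\to[0,1]$ to be $d_i(c)$ on $I_{i,c}$ and 0 outside these
intervals. Then $f_i$ is non-increasing.

Agent $i$ has $m$ slots $s=(i,k)$, one for each $k\in[m]$. For such a slot and a
chore $c$, let
\[ z_{s,c}:=\text{length of }I_{i,c}\cap[k-1,k),\qquad
   \mu_s:=\sum_{c'} z_{s,c'}\,d_i(c'),\qquad
   \kappa_{s,c}:=(d_i(c)-\mu_s)^+. \]
We call $\mu_s$ the \emph{load} of $s$. The loads of agent $i$'s slots are
non-negative and sum to $d_i(x_i)$.

Join $s$ and $c$ by an edge of cost $\kappa_{s,c}$ whenever $z_{s,c}>0$.
Then $z$ is a fractional matching, since $\sum_c z_{s,c}\le 1$ and
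$\sum_s z_{s,c}=\sum_i x_{i,c}=1$.

\begin{example}
Suppose an agent holds the fractions $(1/2,3/4,1/4)$ of chores $c_1,c_2,c_3$, whose
disutilities to her are $(1,0.6,0.2)$. Her first slot holds half of $c_1$ and half
of $c_2$. Its load is $0.8$, so its two edges cost $0.2$ and $0$. Her second slot
holds a quarter of $c_2$ and a quarter of $c_3$. Its load is $0.2$, so its two edges
cost $0.4$ and $0$. She contributes $0.2/2+0.4/4=0.2$ to the cost of $z$.
\end{example}

\begin{lemma}
\label{lem:charge}
Take a matching that covers every chore, and let $A_i$ be the set of chores matched
to agent $i$'s slots. Then $A$ is a rounding of $x$, and $\rcost(A\mid x)$ is at
most the cost of the matching.
\end{lemma}
\begin{proof}
A slot of agent $i$ is adjacent to $c$ only if $x_{i,c}>0$, so $A$ is a rounding.
Let $K_i\ge 0$ be the total cost of the matching's edges at agent $i$'s slots.
Each of these edges $(s,c)$ satisfies $d_i(c)\le\mu_s+\kappa_{s,c}$, and no slot is
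used twice. Summing gives $d_i(A_i)\le d_i(x_i)+K_i$, so
$(d_i(A_i)-d_i(x_i))^+\le K_i$.
\end{proof}

\subsection{Summing the Cost Over Slots}

The constant $1/4$ comes from a classical estimate, a case of the
Edmundson--Madansky inequality.

\begin{lemma}
\label{lem:quarter}
If a random variable $X$ takes values in $[a,b]$ and has mean $\mu$, then
$\E[(X-\mu)^+]\le(b-a)/4$.
\end{lemma}
\begin{proof}
We may assume $a<b$. On $[a,b]$, the convex function $t\mapsto(t-\mu)^+$ lies below
its chord $t\mapsto(b-\mu)(t-a)/(b-a)$. Hence
$\E[(X-\mu)^+]\le(b-\mu)(\mu-a)/(b-a)\le(b-a)/4$.
\end{proof}

\begin{lemma}
\label{lem:cost}
The cost of $z$ is at most $n/4$.
\end{lemma}
\begin{proof}
For a slot $s=(i,k)$, let $X_s$ be the value of $f_i$ at a uniformly random point of
$[k-1,k)$. Then $X_s$ has mean $\mu_s$ and takes values in $[f_i(k),f_i(k-1)]$.
Points outside the intervals $I_{i,c}$ contribute $(0-\mu_s)^+=0$ to
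$\E[(X_s-\mu_s)^+]$, so \cref{lem:quarter} gives
\[ \sum_c z_{s,c}\,\kappa_{s,c}=\E[(X_s-\mu_s)^+]\le\frac{f_i(k-1)-f_i(k)}{4}. \]
The sum over $k\in[m]$ telescopes, so agent $i$'s slots contribute at most
$(f_i(0)-f_i(m))/4\le 1/4$.
\end{proof}

By \cref{thm:matching,lem:cost}, we can find in polynomial time a matching that
covers every chore and costs at most $n/4$. \Cref{lem:charge} turns it into the
required rounding. This proves \cref{thm:round}, and with it \cref{thm:main}.

\section{Conclusion}

One linear program and one matching yield an fPO allocation of chores with
PROP-subsidy at most $n/4$. By \cref{ex:lower}, this is optimal for even $n$.
In Appendix~\ref{sec:odd}, a finer analysis shows that the same algorithm has the
optimal guarantee for odd $n$ as well.

The reduction in \cite{GSW25} does not extend to goods, but our proof does.
Given values $v_i(c)\in[0,1]$, let $x$ maximize the total value subject to
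$v_i(x_i)\ge w_iv_i([m])$ for all $i$. Its roundings are fPO, as in \cref{sec:frac}.
Add $(n-1)m$ dummy goods of value 0, and share them out so that each agent's
fractions sum to $m$. There are now as many goods as slots, so the matching uses
every slot. With the costs $(\mu_s-v_i(c))^+$, its cost is therefore at least
$\sum_i(v_i(x_i)-v_i(A_i))^+$. Applying \cref{lem:quarter} to $-X_s$ bounds this
by $n/4$, as before.

For a mix of goods and chores with values in $[-1,1]$, the function $f_i$ can drop
by 2 in total, and the telescoping sum loses a factor of 2. We leave open whether the
bound $\tau(n)$ of \cite{GSW26} can be attained in polynomial time in that setting.

\appendix
\section{The Exact Bound for Odd \texorpdfstring{$n$}{n}}
\label{sec:odd}

This appendix is not needed for \cref{thm:main}. It borrows from \cite{GSW25} the
idea of measuring all disutilities in the payments given by LP duality.

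\begin{theorem}
The allocation computed in \cref{thm:main} has PROP-subsidy at most $\tau(n)$.
\end{theorem}
\begin{proof}
It suffices to show that $z$ costs at most $\tau(n)$ when $x$ is the optimum from
\cref{sec:frac}. By LP duality, there are multipliers $h_i\ge0$ such that $x$
minimizes $\sum_i(1+h_i)d_i(x_i)$ over all fractional allocations. Let
\[ \lambda_i:=\frac{1+h_i}{\min_j(1+h_j)}\ge 1,\qquad
   p_c:=\min_j\lambda_jd_j(c)\in[0,1]. \]
Then $\lambda_id_i(c)=p_c$ whenever $x_{i,c}>0$. For a slot $s$ of agent $i$ and
$t\in[0,1]$, let $B_s(t)$ be the indicator of the event $\lambda_iX_s>t$.
Its mean is $\theta_s(t):=\sum_{c:\,p_c>t}z_{s,c}$.
Since $\lambda_iX_s=\int_0^1B_s(t)\,dt$ and $\lambda_i\ge1$, we get
\[ \E[(X_s-\mu_s)^+]\le\int_0^1\E[(B_s(t)-\theta_s(t))^+]\,dt
   =\int_0^1\theta_s(t)(1-\theta_s(t))\,dt. \]
Fix $t$. Since $f_i$ is non-increasing, at most one slot of agent $i$ has
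$\theta_s(t)\notin\{0,1\}$. Let $r_i$ be this value, or 0 if there is no such slot.
The sum of $\theta_s(t)$ over all slots is the number of chores with $p_c>t$, so
$q:=\sum_ir_i$ is an integer. By the Cauchy--Schwarz inequality,
\[ \sum_s\theta_s(t)(1-\theta_s(t))=q-\sum_ir_i^2\le\frac{q(n-q)}{n}\le\tau(n). \]
Integrating over $t$ shows that $z$ costs at most $\tau(n)$.
\end{proof}

\end{document}
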